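# The orders of the basic Samelson products in the classical groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kishimoto and Tsutaya decided which Samelson products of the basic generators of $\pi_*(SO(2n))_{(p)}$ are nonzero when $SO(2n)$ is $p$-regular. We determine their exact orders, and the group they span, for every $n$ and every odd prime $p$. The main step is an integral extension of Bott's theorem. Bott computed the order of the product of the $a$-th and $b$-th generators in $U(n)$ and $Sp(n)$ for $n=a+b-1$. We prove that the order is the same throughout the range $\max(a,b)\le n<a+b$, with exactly one exception.

## 1. Introduction

Let $G(n)=U(n)$ and $d=2$, or $G(n)=Sp(n)$ and $d=4$. For $a\le n$, let $\epsilon_a$ generate $\pi_{da-1}(G(a))\cong\pi_{da-1}(G(n))\cong\mathbb Z$. Put
$$
D_a=\begin{cases}(a-1)!&G=U,\\ (2a-1)!&G=Sp,\ a\text{ odd},\\ 2\,(2a-1)!&G=Sp,\ a\text{ even},\end{cases}
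\qquad M(a,b)=\frac{D_{a+b}}{D_aD_b}.
$$

For $SO(2n)$, with $n\ge2$ and $p$ odd, we use the generators of [KT]. For $1\le i\le n-1$, the class $\epsilon_i$ is the image of a generator of $\pi_{4i-1}(SO(2n-1))_{(p)}\cong\mathbb Z_{(p)}$. The class $\theta\in\pi_{2n-1}(SO(2n))$ is adjoint to the fibre inclusion of $S^{2n}\to BSO(2n)\to BSO(2n+1)$.

### Previous results

- Bott [B] proved that $\langle\epsilon_a,\epsilon_b\rangle$ has order $M(a,b)$ in $G(a+b-1)$. In smaller groups this gives only a lower bound.
- In $SO(2n)$, Mahowald [Ma] computed the order of $\langle\theta,\theta\rangle$. Hamanaka and Kono [HK2] showed that $\langle\epsilon_{(p-1)/2},\theta\rangle\neq0$ for odd $p\le2n-1$.
- Kishimoto and Tsutaya [KT] treated the regular primes $p\ge2n-1$. The nonzero products in $SO(2n)_{(p)}$ are then $\langle\epsilon_i,\epsilon_j\rangle$ with $2i+2j>p$, together with $\langle\epsilon_{n-1},\theta\rangle$ and $\langle\theta,\theta\rangle$ when $p=2n-1$.

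Related work concerns quasi-regular exceptional groups [HKMO], groups of low rank relative to $p$ [So], and particular families or ranges of products [O, Su, H, FH]. A standard method [HK1] lifts a product to a Stiefel manifold and detects it in cohomology. This does not see torsion in the homotopy of the Stiefel manifold. For $U(n)$ and odd $p$, such torsion can intervene once $a+b-n\ge p(p-1)$.

### Results

Write $v_p$ for the $p$-adic valuation, and put
$$N(i,j)=\frac{(2i+2j-1)!}{(2i-1)!\,(2j-1)!}.$$

**Theorem A.** Let $n\ge2$, let $p$ be any odd prime, and let $1\le i,j\le n-1$. The following hold in $\pi_*(SO(2n))_{(p)}$.

1. If $i+j\ge n$, the order of $\langle\epsilon_i,\epsilon_j\rangle$ is the $p$-part of $N(i,j)$. If $i+j<n$, the product is zero. The same holds in $SO(2n-1)$.
2. The order of $\langle\epsilon_i,\theta\rangle$ is $p^{e_i}$, where $e_i=1+v_p(i)$ if $(p-1)\mid 2i$, and $e_i=0$ otherwise.
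3. The order of $\langle\theta,\theta\rangle$ is the $p$-part of $(2n-1)!$.
4. These products span a subgroup isomorphic to
$$\Big(\mathbb Z/(2n-1)!\ \oplus\bigoplus_{m=n+1}^{2n-2}\mathbb Z/L_m\Big)_{(p)}\oplus\ \bigoplus_{i=1}^{n-1}\mathbb Z/p^{e_i},$$
where $L_m=\operatorname{lcm}\{N(i,j): i+j=m,\ 1\le i,j\le n-1\}$.

For $p\ge 2n-1$ this recovers the main theorem of [KT]. Their criterion does not extend to smaller primes. For example, in $SO(8)_{(3)}$ the product $\langle\epsilon_2,\epsilon_2\rangle$ vanishes, while $\langle\epsilon_3,\epsilon_3\rangle$ and $\langle\epsilon_3,\theta\rangle$ have order $9$.

The next theorem is integral, so it includes the prime $2$.

**Theorem B.** Let $1\le a,b\le n$. In $U(n)$ and in $Sp(n)$, the product $\langle\epsilon_a,\epsilon_b\rangle$ is zero if $a+b\le n$, and has order exactly $M(a,b)$ if $a+b>n$. The only exception is $\langle\epsilon_2,\epsilon_2\rangle$ in $U(2)$, whose order is $12=2M(2,2)$.

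For $a,b\ge2$ the same statement therefore holds in $SU(n)$. We can also detect the linear relations among the products.

**Theorem C.** Let $n<m\le 2n$. Let $\mathcal S_m\subset\pi_{dm-2}(G(n))$ be spanned by the products $\langle\epsilon_a,\epsilon_b\rangle$ with $a+b=m$ and $a,b\le n$. The map
$$\mathcal S_m\longrightarrow\pi_{dm-2}(G(m-1))\cong\mathbb Z/D_m$$
is injective for every $Sp(n)$, and for $U(n)$ with $n\ge13$. In these cases $\mathcal S_m$ is cyclic, of order the least common multiple of the corresponding $M(a,b)$. For $U(n)$ with $n\le12$, the same holds after inverting $6$.

The new content is the sharp upper bound in Theorem B, with no restriction on $a+b-n$ or on the prime, together with Theorem C and parts (1) and (4) of Theorem A. Part (2) is deduced from classical results of James–Whitehead and Adams. Part (3) is the odd part of Mahowald's theorem, which we reprove in the form needed for (4). We do not treat the orthogonal groups at the prime $2$.

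### Method

Following Bott, we lift a product to a Stiefel manifold. The obstruction to Theorem B is then a torsion class in the stable range. We show that its Adams filtration is roughly twice what such a torsion class can have, so it vanishes. The general strategy of killing an obstruction with a filtration estimate and a vanishing line is familiar from work of Mahowald and of Stolz [Stz].

## 2. Standard facts

The projection $G(m)\to S^{dm-1}$ sends $\epsilon_m$ to a map of degree $\pm D_m$. We have $\pi_{dm-2}(G(n))=0$ for $n\ge m$. The group $\pi_{dm-2}(G(m-1))\cong\mathbb Z/D_m$ is generated by the boundary $\gamma_m$ of the identity of $S^{dm-1}$. See [B, MT2].

Fix a prime $p$, and let $I$ be the fibre of the unit map $S\to H\mathbb F_p$. For a spectrum $X$, a class $x\in\pi_r(X)$ has Adams filtration $\operatorname{AF}(x)\ge s$ if it lifts to $I^{\wedge s}\wedge X$. The filtration of a homotopy class of a space means that of its stabilization.

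**(F1)** This is a filtration by subgroups. Maps do not decrease it, multiplication by $p$ raises it, and $\operatorname{AF}(x\wedge y)\ge\operatorname{AF}(x)+\operatorname{AF}(y)$.

**(F2)** If $g:X\to Y$ is zero on mod $p$ homology in degrees $\le r$, then $\operatorname{AF}(g_*x)\ge\operatorname{AF}(x)+1$ for $x\in\pi_r(X)$.

**(F3)** If the cofibre of $g$ is $(r+1)$-connected, then $g_*$ is an isomorphism of filtered groups on $\pi_r$.

Both (F2) and (F3) follow by smashing $g$ with the $(-1)$-connected spectrum $I^{\wedge s}$.

Write $E^{s,r}(X)=\operatorname{Ext}_{\mathcal A}^{s,s+r}(\widetilde H^*(X;\mathbb F_p),\mathbb F_p)$ for the Adams $E_2$-term in filtration $s$ and stem $r$. Put $E^{s,r}=E^{s,r}(S^0)$. We use the following published results.

**(E1)** For $p=2$, $E^{s,r}=0$ if $0<r<2s-3$. For odd $p$, $E^{s,r}=0$ if $0<r<2(p-1)s-2$. See [A2, L] and [R, §3.4].

**(E2)** For $p=2$, stems $4$ and $12$ are zero. In stems $2,6,8,10,14,16$, the largest $s$ with $E^{s,r}\ne0$ is $2,2,3,6,6,7$ respectively [R, Chapter 3].

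**(E3)** We have $\pi_4^s=0$, $2\nu^2=0$ and $\nu^4=0$. For odd $p$, the group $\pi^s_r$ has no $p$-torsion when $r$ is even and $0<r<2p(p-1)-2$. See [T2].

## 3. The Adams filtration of the generators

Define a nondecreasing function $\varphi$, depending on $G$ and $p$, as follows.

- For odd $p$, put $\varphi(a)=\lfloor(a-1)/p\rfloor$ if $G=U$, and $\varphi(a)=\lfloor(2a-1)/p\rfloor$ if $G=Sp$.
- For $p=2$ and $G=U$, the values at $a=1,\dots,8$ are $0,0,1,1,2,3,3,4$. For $a\ge9$, put $\varphi(a)=\lfloor(a+3)/2\rfloor$.
- For $p=2$ and $G=Sp$, the values at $a=1,\dots,5$ are $0,0,1,3,3$. For $a\ge6$, put $\varphi(a)=a$.

**Proposition 3.1.** The class $\epsilon_a\in\pi_{da-1}(G(a))$ satisfies $\operatorname{AF}(\epsilon_a)\ge\varphi(a)$.

The proof occupies this section. By (F3), the filtration may equally be computed in $G(\infty)$.

### The unitary groups

The multiplication $\mu$ of $\mathbb CP^\infty$ makes $\Sigma^\infty\mathbb CP^\infty_+$ a commutative ring spectrum. Its augmentation ideal is the summand $\Sigma^\infty\mathbb CP^\infty$. Let $\beta\in\pi_2^s(\mathbb CP^\infty)$ be the bottom cell, and put $f(m)=\operatorname{AF}(\beta^m)$.

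The function $f$ is superadditive. The Hurewicz image of $\beta^m$ is $m!$ times a generator. Hence $f(p)\ge1$, and
$$f(m)\ge\lfloor m/p\rfloor.\tag{3.1}$$

**Lemma 3.2.** For $G=U$ and $m\ge 1$, we have $\operatorname{AF}(\epsilon_{m+1})\ge f(m)$.

*Proof.* We use Toda's construction of the generators [T1]. The difference $\Sigma\mu-\Sigma\mathrm{pr}_1-\Sigma\mathrm{pr}_2$ defines a Hopf construction
$$\Sigma\mathbb CP^\infty\wedge\mathbb CP^\infty\to\Sigma\mathbb CP^\infty.$$
Its stabilization is the suspension of the product on the augmentation ideal. Iterating it on the bottom cell gives a map $S^{2m+1}\to\Sigma\mathbb CP^\infty$ that stabilizes to $\Sigma\beta^m$. Compress this map to $\zeta_m:S^{2m+1}\to\Sigma\mathbb CP^m$. Then $\operatorname{AF}(\zeta_m)=f(m)$ by (F3).

The reflection map $j:\Sigma\mathbb CP^m\to U(m+1)$, followed by projection to $S^{2m+1}$, has degree $\pm1$ on the top cell. Thus $j\zeta_m$ projects with degree $\pm m!=\pm D_{m+1}$. It follows that $j\zeta_m=\pm\epsilon_{m+1}$. ∎

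**Lemma 3.3.** At $p=2$, we have $f(5)\ge3$ and $f(8)\ge6$.

*Proof.* We first show that
$$\beta^4=u+\tau,\qquad\operatorname{AF}(u)\ge3,\qquad\tau\in\{0,\nu^2\beta\}.\tag{3.2}$$
By (F3) we may work in $\mathbb CP^4$. Since $f(4)\ge2$, the class of $\beta^4$ modulo filtration $3$ is represented by some $z\in E^{2,8}(\mathbb CP^4)$. Consider the exact sequence
$$E^{1,9}(S^8)\xrightarrow{\ \delta\ }E^{2,8}(\mathbb CP^3)\to E^{2,8}(\mathbb CP^4)\to E^{2,8}(S^8).$$
The degree of $\beta^4$ on the top cell is $24$, which has filtration $3$. So $z$ comes from $E^{2,8}(\mathbb CP^3)$.

As a module over the Steenrod algebra,
$$\widetilde H^*(\mathbb CP^3)\cong\widetilde H^*(\mathbb CP^2)\oplus\widetilde H^*(S^6).$$
Since stem $4$ is zero, $E^{2,8}(\mathbb CP^3)$ is spanned by $h_2^2$ on the $2$-cell and $h_1^2$ on the $6$-cell. For the generator $x\in H^2(\mathbb CP^4)$ we have $Sq^2x^3=x^4$. Hence $\delta(h_1)$ has component $h_1^2$ on the $6$-cell.

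Therefore $z$ is a multiple of the image of $h_2^2$ on the $2$-cell. That class represents $\nu^2\beta$, which proves (3.2).

Now $\beta^5=u\beta+\tau\beta$, and $\operatorname{AF}(\nu^2\beta^2)\ge2+f(2)\ge3$. So $f(5)\ge3$. By (E3), $2\tau=0$ and $\tau^2=0$. Thus $\beta^8=u^2$, and $f(8)\ge6$. ∎

For $G=U$, Proposition 3.1 follows from (3.1), the two lemmas, and superadditivity. At $p=2$ one uses $f(m+1)\ge f(m)$ and $f(m+2)\ge f(m)+1$.

### The symplectic groups

The composite $U\to Sp\to U$ is the sum of the identity and complex conjugation. It induces multiplication by $2$ on $\pi_{4a-1}(U)$. So the unitary generator $\epsilon_{2a}$ maps to $\pm1$ or $\pm2$ times the symplectic generator $\epsilon_a$. This proves Proposition 3.1 for odd $p$.

Let $p=2$. The group $H^{11}(Sp(3);\mathbb F_2)$ is pulled back from $S^{11}$, and $D_3$ is even. Hence $\epsilon_3$ has zero mod $2$ Hurewicz image, and $\operatorname{AF}(\epsilon_3)\ge1$.

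Now let $a\ge4$. List the positive integers congruent to $0,1,2,4$ modulo $8$ as $r_1<r_2<\cdots$. Let $B_i$ be the $(r_i-1)$-connected cover of $BO$. By Stong's computation [Sto, Theorem A], the map
$$H^*(K(\pi_{r_i}BO,r_i);\mathbb F_2)\to H^*(B_i;\mathbb F_2)$$
is onto in degrees below $2^i$. Consequently $B_{i+1}\to B_i$ is zero on reduced mod $2$ homology in those degrees.

Write $4a-4=r_\ell$. Then $\ell=2a-1$ for even $a$, and $\ell=2a-2$ for odd $a$. A generator of $\pi_{4a-4}(BO)$ factors through
$$B_\ell\to B_{\ell-1}\to\dots\to B_1=BO.$$
Apply (F2) to the maps $B_{i+1}\to B_i$ with $i<\ell$ and $2^i>4a-4$. This shows that the generator has filtration at least
$$\ell-1-\lfloor\log_2(4a-4)\rfloor.\tag{3.3}$$

The Bott equivalence $BO\simeq\Omega_0^3Sp$ has an adjoint $\Sigma^3BO\to Sp$. It carries the threefold suspension of this generator to $\pm\epsilon_a$. So (3.3) is also a lower bound for $\operatorname{AF}(\epsilon_a)$.

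For $a=4,5,6,7$, the values of (3.3) are $3,3,6,7$. For $a\ge8$, it is at least $2a-5-\lfloor\log_2(a-1)\rfloor\ge a$. This completes the proof of Proposition 3.1. ∎

## 4. Detection in Stiefel manifolds

In this section $n<m\le2n$, $k=m-n$, and $W=G(m)/G(n)$. Projection to $G(m)/G(m-1)=S^{dm-1}$ defines
$$\deg:\pi_{dm-1}(W)\to\mathbb Z.$$

We define a threshold $\sigma(k)$. For odd $p$, put $K=k$ if $G=U$, and $K=2k-1$ if $G=Sp$. Thus $d(k-1)=2K-2$. Set
$$\sigma(k)=\begin{cases}0&K<p(p-1),\\ \lfloor K/(p-1)\rfloor+1&K\ge p(p-1).\end{cases}$$
For $p=2$, define $\sigma(k)$ by this table.

| $k$ | 1 | 2 | 3, 4 | 5 | 6, 7, 8 | $\ge9$ |
|---|---|---|---|---|---|---|
| $G=U$ | 0 | 3 | 3 | 4 | 7 | $k+1$ |
| $G=Sp$ | 0 | 0 | 4 | 8 | $2k$ | $2k$ |

By (E1)–(E3), the following hold for $1\le j<k$:

- If $\sigma(k)=0$, then $(\pi^s_{dj})_{(p)}=0$.
- If $\sigma(k)>0$, then $E^{s,dj}=0$ for all $s\ge\sigma(k)$.

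**Lemma 4.1.** If $z\in\pi_{dm-1}(W)$ satisfies $\deg z=0$ and $\operatorname{AF}(z)\ge\sigma(k)$, then $z$ vanishes after localization at $p$.

*Proof.* Put $r=dm-1$. The space $W$ is $(dn+d-2)$-connected, and $r\le2dn-1$. By the Freudenthal theorem, $\pi_r(W)\cong\pi_r^s(W)$.

We use the standard cell structure of $W$ [J2]. The stunted quasi-projective subcomplex $P\subset W$ has, apart from the base point, one cell in each dimension $r-dj$ for $0\le j<k$. All other cells of $W$ have dimension at least $2dn+3d-2\ge r+5$. By (F3), we may regard $z$ as an element of $\pi_r^s(P)$ with the same filtration.

Let $P'$ be $P$ without its top cell. The degree is induced by $P\to P/P'=S^r$.

If $\sigma(k)=0$, induction on cells gives $\pi_r^s(P')_{(p)}=0$. The conclusion follows by exactness.

Otherwise, induction on cells gives $E^{s,r}(P')=0$ for $s\ge\sigma(k)$. So
$$E^{s,r}(P)\to E^{s,r}(S^r)$$
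is injective for these $s$. Suppose that $z$ is nonzero at $p$. By convergence of the Adams spectral sequence, it is detected by a nonzero permanent cycle in some filtration $s\ge\sigma(k)$. The image of this cycle is a nonzero class in the zero stem of the sphere, and no such class is hit by a differential. Hence $\deg z\ne0$, a contradiction. ∎

**Proposition 4.2.** Let
$$w=\sum_a c_a\langle\epsilon_a,\epsilon_{m-a}\rangle\in\pi_{dm-2}(G(n)),$$
where the indices satisfy $k\le a\le n$ and the $c_a$ are nonzero integers. Suppose that $w$ maps to zero in $\pi_{dm-2}(G(m-1))$. Suppose also that, for every term,
$$\varphi(m)\ge\sigma(k),\qquad v_p(c_a)+\varphi(a)+\varphi(m-a)\ge\sigma(k).\tag{4.1}$$
Then $w$ vanishes after localization at $p$.

*Proof.* Put $b=m-a$. Choose a path $u_t$ in $G(m)$ from the identity to a permutation matrix that moves the first $a$ coordinates to the last $a$. The formula
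$$(g,h)\mapsto[u_tgu_t^{-1},h]$$
is a null-homotopy in $G(m)$ of the commutator map $G(a)\wedge G(b)\to G(n)$. So the commutator lifts to the homotopy fibre $\Omega W$ of $G(n)\to G(m)$.

Let $\lambda:\Sigma G(a)\wedge G(b)\to W$ be adjoint to a lift, and let $\partial:\pi_{dm-1}(W)\to\pi_{dm-2}(G(n))$ be the boundary map. For a suitable sign, the class $x_a=\pm\lambda\circ\Sigma(\epsilon_a\wedge\epsilon_b)$ satisfies
$$\partial x_a=\langle\epsilon_a,\epsilon_b\rangle,\qquad\operatorname{AF}(x_a)\ge\varphi(a)+\varphi(b).$$
The inequality follows from Proposition 3.1 and (F1).

Let $y\in\pi_{dm-1}(W)$ be the image of $\epsilon_m$. Then
$$\partial y=0,\qquad\deg y=\pm D_m,\qquad\operatorname{AF}(y)\ge\varphi(m).$$

Put $x=\sum c_ax_a$. By naturality of the boundary map, the image of $w=\partial x$ in $\pi_{dm-2}(G(m-1))$ is $(\deg x)\gamma_m$. Hence $D_m$ divides $\deg x$. Choose an integer $t$ with $\deg(x-ty)=0$.

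By (4.1), $\operatorname{AF}(x-ty)\ge\sigma(k)$. Lemma 4.1 shows that $x-ty$ vanishes at $p$. So does $w=\partial(x-ty)$. ∎

## 5. Proofs of Theorems B and C

**Lemma 5.1.** Let $a\le b\le n<m=a+b$, and put $k=m-n$. Then
$$\varphi(m)\ge\sigma(k)\quad\text{and}\quad\varphi(a)+\varphi(b)\ge\sigma(k),$$
except possibly in the following cases:

1. $G=Sp$, $p=2$, and $a=b=n\in\{3,5\}$;
2. $G=U$, $p=3$, $6\le k\le12$, and $n\le12$;
3. $G=U$, $p=2$, $k\in\{2,3,4,6,7\}$, and $n\le12$.

*Proof.* Note that $k\le a\le b$ and $m\ge2k$. We may assume $\sigma(k)>0$.

*Odd $p$.* Here $\varphi(m)\ge\varphi(a)+\varphi(b)$. So it suffices to show that $\varphi(a)+\varphi(b)>K/(p-1)$.

Put $h=\lfloor(K-1)/p\rfloor$. Then $\varphi(a)+\varphi(b)\ge2h$ and $K\le p(h+1)$. It is therefore enough that $h(p-2)>p$. For $p\ge5$ this holds, because $K\ge p(p-1)$ gives $h\ge p-2$. For $p=3$ it holds when $K\ge13$.

For $Sp$ at $p=3$, the remaining values are $k=4,5,6$. There $2\varphi(k)=4,6,6$ and $\sigma(k)=4,5,6$.

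For $U$ at $p=3$, with $k\le12$ and $n\ge13$, we have
$$\varphi(a)+\varphi(b)\ge\frac{m-6}{3}\ge\frac{k+7}{3}>\frac k2.$$

*$Sp$ at $p=2$.* Here $k\ge3$, so $\varphi(m)=m\ge2k\ge\sigma(k)$. For the second inequality there are three ranges:

- If $k\ge6$, then $\varphi(a)+\varphi(b)=m\ge2k$.
- If $k=5$ and $b\ge6$, the sum is at least $3+6\ge8$.
- If $k\in\{3,4\}$ and $b\ge4$, the sum is at least $1+3=4$.

Only case 1 remains.

*$U$ at $p=2$.* For $k=5$ and for $k\ge8$, the definitions give $2\varphi(k)\ge\sigma(k)$ and $\varphi(2k)\ge\sigma(k)$. If $k\le7$ and $n\ge13$, both $\varphi(m)$ and $\varphi(a)+\varphi(b)$ are at least
$$\frac{m-4}{2}\ge\frac{k+9}{2}\ge k+1\ge\sigma(k).\qquad∎$$

### Proof of Theorem B

Assume $a\le b$, and put $m=a+b$ and $M=M(a,b)$. If $m\le n$, the product lies in the zero group $\pi_{dm-2}(G(n))$.

For $G=U$ and $a=b=2$, the case $n=3$ is Bott's theorem. For $n=2$, the Samelson square of the identity of $S^3$ generates $\pi_6(S^3)\cong\mathbb Z/12$ [J1]. We exclude this unitary pair from now on.

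For $b\le n<m$, Bott's theorem and the inclusion $G(n)\subset G(m-1)$ show that the order is a multiple of $M$. It remains to show that $M\langle\epsilon_a,\epsilon_b\rangle=0$. By naturality we may take $n=b$, so that $k=a$. We work at one prime at a time.

This element vanishes in $G(m-1)$ by Bott's theorem. By Proposition 4.2, it suffices to check
$$\varphi(m)\ge\sigma(a),\qquad v_p(M)+\varphi(a)+\varphi(b)\ge\sigma(a).\tag{5.1}$$
Lemma 5.1 leaves three cases.

*Case 1: $Sp$ at $p=2$, with $a=b\in\{3,5\}$.* We have $\varphi(m)=2a\ge\sigma(a)$. Both $M(3,3)=2\cdot11!/(5!)^2$ and $M(5,5)=2\cdot19!/(9!)^2$ have $2$-adic valuation $3$. The second inequality of (5.1) reads $3+1+1\ge4$ or $3+3+3\ge8$.

In the other two cases $G=U$. Legendre's formula gives
$$v_p(M)\ge\Big\lfloor\frac{m-1}p\Big\rfloor-\Big\lfloor\frac{a-1}p\Big\rfloor-\Big\lfloor\frac{b-1}p\Big\rfloor.$$
Also $\varphi(c)\ge\lfloor(c-1)/p\rfloor$ for all $c$. So (5.1) holds whenever
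$$\lfloor(m-1)/p\rfloor\ge\sigma(a).\tag{5.2}$$

*Case 2: $U$ at $p=3$, with $6\le a\le12$.* For $a=7,\dots,12$, the values of $\lfloor(2a-1)/3\rfloor$ are $4,5,5,6,7,7$. Those of $\sigma(a)$ are $4,5,5,6,6,7$. So (5.2) holds. It also holds for $a=6$ and $b\ge7$.

For $a=b=6$, use the inclusion $Sp(3)\subset U(6)$. It sends $\epsilon_3$ to $\pm\epsilon_6$, since both project to $S^{11}$ with degree $\pm5!$. The symplectic case of the theorem is already proved. It shows that $2\cdot11!/(5!)^2=2M$ annihilates $\langle\epsilon_6,\epsilon_6\rangle$, which suffices at $p=3$.

*Case 3: $U$ at $p=2$, with $a\in\{2,3,4,6,7\}$.* First let $a\in\{6,7\}$. Then $\sigma(a)=7\le\varphi(m)$. If $b\ge8$, then $\varphi(a)+\varphi(b)\ge7$. If $b\le7$, this sum is $6$, and $M$ is one of the even numbers $2772$, $5544$, $12012$. So (5.1) holds.

Now let $a\in\{2,3,4\}$, so that $\sigma(a)=3$. If $m\ge7$, then (5.2) holds. If $m=6$, then $\varphi(m)=3$, and $(a,b,M)$ is $(2,4,20)$ or $(3,3,30)$. The second inequality of (5.1) reads $2+0+1\ge3$ or $1+1+1\ge3$.

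The last pair is $(a,b)=(2,3)$. Here $M=12$ annihilates the whole group $\pi_8(U(3))\cong\mathbb Z/12$ [MT1]. ∎

### Proof of Theorem C

Apply Proposition 4.2 and Lemma 5.1 to an element of the kernel, at each relevant prime. The hypotheses exclude cases 2 and 3 of the lemma. In case 1 we have $m=2n$, so $\mathcal S_m$ is generated by $\langle\epsilon_n,\epsilon_n\rangle$. Injectivity then follows from Theorem B. ∎

Theorem B has the following consequence for vector bundles.

**Corollary 5.2.** Let $\max(a,b)\le n<a+b$ and $(a,b,n)\ne(2,2,2)$. A stable complex vector bundle $\xi$ over $S^{2a}\times S^{2b}$ has a representative of rank $n$ if and only if $c_{a+b}(\xi)=0$.

*Proof.* Necessity is clear. Put $m=a+b$, and let the restrictions of $\xi$ to the two spheres have clutching classes $r\epsilon_a$ and $s\epsilon_b$. If $c_m(\xi)=0$, then $\xi$ has a representative of rank $m-1$. Hence $rs\langle\epsilon_a,\epsilon_b\rangle=0$ in $U(m-1)$.

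By Theorem B, this product also vanishes in $U(n)$. So there is a rank $n$ bundle $\xi'$ with the same stable restrictions to the two spheres. The reduced class $\xi-\xi'$ is pulled back from $t$ times a generator of $\widetilde K(S^{2m})$, for some integer $t$. Then $0=c_m(\xi)-c_m(\xi')=\pm t\,(m-1)!$, so $t=0$. ∎

## 6. Proof of Theorem A

Localize everything at the odd prime $p$. Let $\kappa:SO(2n-1)\to SO(2n)$ be the inclusion. The composite of $\theta$ with the projection $SO(2n)\to S^{2n-1}$ has degree $\pm2$. Hence
$$(\kappa_*,\theta_*):\pi_*(SO(2n-1))\oplus\pi_*(S^{2n-1})\xrightarrow{\ \cong\ }\pi_*(SO(2n)).\tag{6.1}$$
By Friedlander [F], $SO(2l+1)$ and $Sp(l)$ are equivalent as loop spaces at $p$.

**Part (1).** Apply Theorem B to $Sp(n-1)$. The symplectic number $M(i,j)$ differs from $N(i,j)$ by a power of $2$, and $\kappa_*$ is injective.

**Part (2).** Let $\alpha\in\pi_r(SO(2n-1))$, and let $\xi$ be the rank $2n$ bundle over $S^{r+1}$ with clutching class $\kappa_*\alpha$. The sphere bundle $S(\xi\oplus\mathbb R)$ has a canonical section $s$ and a fibre inclusion $g$. The James–Whitehead formula [JW] states that
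$$[s,g]=\pm\, g\circ J(\kappa_*\alpha)=\pm\, g\circ\Sigma J(\alpha),$$
where $J(\alpha)\in\pi_{r+2n-1}(S^{2n-1})$.

This sphere bundle is pulled back from $BSO(2n)\to BSO(2n+1)$. In $BSO(2n)$, the maps $s$ and $g$ become the adjoints of $\kappa_*\alpha$ and $\theta$. Taking adjoints gives
$$\langle\kappa_*\alpha,\theta\rangle=\pm\,\theta\circ J(\alpha).\tag{6.2}$$

Now let $\alpha$ generate $\pi_{4i-1}(SO(2n-1))$. By (6.1) and (6.2), the order of $\langle\epsilon_i,\theta\rangle$ is that of $J(\alpha)\in\pi_{4i+2n-2}(S^{2n-1})$.

By Serre's theorem, the double suspension $\pi_q(S^{2l-1})\to\pi_{q+2}(S^{2l+1})$ is a $p$-local isomorphism for $q<2lp-3$ (see [T2, Chapter XIII]). Since
$$4i+2n-2\le6n-6<2np-3,$$
the group containing $J(\alpha)$ is already stable.

Moreover, $\alpha$ maps to a generator of $\pi_{4i-1}(SO)$. Indeed $SO(2l+1)/SO(2l-1)\simeq S^{4l-1}$ at $p$, and $4l-1\ge4i+3$ for $l\ge n$. Thus $J(\alpha)$ generates the $p$-primary stable image of $J$ in stem $4i-1$. By Adams [A1], this group has order $p^{e_i}$.

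**Part (3).** Let $\iota$ be the identity of $S^{2n}$. By the definition of $\theta$,
$$\langle\theta,\theta\rangle=\pm\partial[\iota,\iota],$$
where $\partial$ is the boundary map of $SO(2n+1)\to S^{2n}$.

Let $V=SO(2n+1)/SO(2n-1)$ be the unit tangent bundle of $S^{2n}$. Write $\Delta:\pi_{4n-1}(S^{2n})\to\pi_{4n-2}(S^{2n-1})$ for its boundary map. A reflection of $\mathbb R^{2n+1}$ fixing the base frame acts on this bundle, with degree $-1$ on both base and fibre. It fixes $[\iota,\iota]$. It acts by $-1$ on $\pi_*(S^{2n-1})$, because the localized odd sphere is an H-space. Hence $\Delta[\iota,\iota]=-\Delta[\iota,\iota]$, and this class is zero.

So $[\iota,\iota]$ lifts to a class $v\in\pi_{4n-1}(V)\cong\mathbb Z_{(p)}$. The Hopf invariant of $[\iota,\iota]$ is the unit $\pm2$, so $v$ is a generator. Since $\pi_{4n-2}(SO(2n+1))\cong\pi_{4n-2}(Sp(n))=0$, the boundary of $v$ generates
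$$\pi_{4n-2}(SO(2n-1))\cong\pi_{4n-2}(Sp(n-1))\cong(\mathbb Z/(2n-1)!)_{(p)}.$$
By naturality, $\langle\theta,\theta\rangle$ generates the image of this group under the injection $\kappa_*$.

**Part (4).** By (6.2), the products $\langle\epsilon_i,\theta\rangle$ lie in the second summand of (6.1). They have distinct degrees, so they span $\bigoplus_i\mathbb Z/p^{e_i}$.

All other products lie in the first summand. In degree $4n-2$, that summand is generated by $\langle\theta,\theta\rangle$. In degree $4m-2$ with $n<m\le2n-2$, Theorem C for $Sp(n-1)$ shows that the products span a cyclic group whose order is the $p$-part of $L_m$. The products with $i+j<n$ vanish by part (1). ∎

## References

[A1] J. F. Adams, On the groups J(X), II and IV, *Topology* 3 (1965) and 5 (1966).

[A2] J. F. Adams, A periodicity theorem in homological algebra, *Proc. Cambridge Philos. Soc.* 62 (1966).

[B] R. Bott, A note on the Samelson product in the classical groups, *Comment. Math. Helv.* 34 (1960).

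[FH] M. Frankland and Y. Hu, Lower bounds on the number of homotopy types of SU(n)-gauge groups over spheres, arXiv:2608.10436.

[F] E. M. Friedlander, Exceptional isogenies and the classifying spaces of simple Lie groups, *Ann. of Math.* 101 (1975).

[H] H. Hamanaka, On Samelson products in p-localized unitary groups, *Topology Appl.* 154 (2007).

[HK1] H. Hamanaka and A. Kono, On [X, U(n)] when dim X is 2n, *J. Math. Kyoto Univ.* 43 (2003).

[HK2] H. Hamanaka and A. Kono, A note on the Samelson products in $\pi_*(SO(2n))$ and the group [SO(2n), SO(2n)], *Topology Appl.* 154 (2007).

[HKMO] S. Hasui, D. Kishimoto, T. Miyauchi and A. Ohsita, Samelson products in quasi-p-regular exceptional Lie groups, arXiv:1703.06658.

[J1] I. M. James, On H-spaces and their homotopy groups, *Quart. J. Math. Oxford* 11 (1960).

[J2] I. M. James, *The Topology of Stiefel Manifolds*, Cambridge University Press, 1976.

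[JW] I. M. James and J. H. C. Whitehead, The homotopy theory of sphere bundles over spheres I, *Proc. London Math. Soc.* 4 (1954).

[KT] D. Kishimoto and M. Tsutaya, Samelson products in p-regular SO(2n) and its homotopy normality, *Glasgow Math. J.* 60 (2018); arXiv:1405.0337.

[L] A. Liulevicius, Zeroes of the cohomology of the Steenrod algebra, *Proc. Amer. Math. Soc.* 14 (1963).

[Ma] M. Mahowald, A Samelson product in SO(2n), *Bol. Soc. Mat. Mexicana* 10 (1965).

[MT1] M. Mimura and H. Toda, Homotopy groups of SU(3), SU(4) and Sp(2), *J. Math. Kyoto Univ.* 3 (1964).

[MT2] M. Mimura and H. Toda, *Topology of Lie Groups, I and II*, American Mathematical Society, 1991.

[O] H. Ōshima, Whitehead products in Stiefel manifolds and Samelson products in classical groups, *Adv. Stud. Pure Math.* 9 (1987).

[R] D. C. Ravenel, *Complex Cobordism and Stable Homotopy Groups of Spheres*, 2nd ed., AMS Chelsea, 2004.

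[So] T. So, The odd primary order of the commutator on low rank Lie groups, arXiv:1707.00739.

[Stz] S. Stolz, *Hochzusammenhängende Mannigfaltigkeiten und ihre Ränder*, Lecture Notes in Mathematics 1116, Springer, 1985.

[Sto] R. E. Stong, Determination of $H^*(BO(k,\dots,\infty),Z_2)$ and $H^*(BU(k,\dots,\infty),Z_2)$, *Trans. Amer. Math. Soc.* 107 (1963).

[Su] K. Sugata, Bott's theorem on Samelson products, *Math. J. Okayama Univ.* 48 (2006).

[T1] H. Toda, A topological proof of theorems of Bott and Borel–Hirzebruch for homotopy groups of unitary groups, *Mem. Coll. Sci. Univ. Kyoto* 32 (1959).

[T2] H. Toda, *Composition Methods in Homotopy Groups of Spheres*, Princeton University Press, 1962.
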